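\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ymin}{{y_{\min}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\angl}{\operatorname{length}_Y}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{WT}{Winding Theorem}
\newtheorem*{FT}{Focussing Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of winding and focussing at a thin cuspidal neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
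Grieser and Lye described the geodesics that cross a thin neck which degenerates to a cusp. Oblique geodesics wind around the neck many times, and almost vertical ones are generically focussed onto finitely many geodesics of the limit space. We give short, self-contained proofs of both theorems, including the error estimates. For focussing, one differential inequality for the difference of two solutions replaces the theory of invariant manifolds. It yields the genericity, the limiting geodesics and the rate of convergence. Two technical hypotheses of the original focussing theorem turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GL} Grieser and Lye study geodesics on smooth manifolds that degenerate to a space with a cuspidal singularity. Their model is the family of surfaces
\[
M_\eps=\Big\{u^2+\frac{v^2}{1-\delta^2}=z^{2k}+\eps^{2k}\Big\}\subset\R^3,\qquad k\geq2,\quad 0<\delta<1,
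\]
whose narrowest cross section, the \textbf{waist} $z=0$, shrinks to a point as $\eps\to0$. They find two phenomena.
\begin{itemize}
\item Winding: a geodesic leaving the waist at a fixed oblique angle makes on the order of $\eps^{1-k}$ turns before it reaches a fixed height.
\item Focussing: most geodesics leaving the waist almost vertically end up near one of two curves, which run through the ends of the minor axes of the cross sections.
\end{itemize}
The second result is the deeper one, and the main purpose of this paper is to give it a simple proof. We prove the first as well, since it follows quickly from the same equations.

\subsection{Main results}
\subsubsection{Setup}
We work in the setting of \cite{GL}. Let $Y$ be a closed manifold of dimension $n-1\geq1$ and $I$ an open interval around $0$. Fix $k\geq2$ and an integer $\kappa\geq k$. On $M=I_z\times Y$ consider the metrics
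\begin{equation}\label{eq:metric}
g_\eps=(1-w^\kappa S)\,dz^2+2w^{2k}\,dz\cdot b+w^{2k}h,\qquad \eps\geq0 .
\end{equation}
The scaling function $w(\eps,z)$ is homogeneous of degree one, is smooth and positive away from $(0,0)$, and satisfies
\[
w(\eps,0)=\eps,\qquad w(0,z)=|z|,\qquad \sgn w_z=\sgn z .
\]
The function $S$, the one-form $b$ and the metric $h$ live on $Y$ and depend on $(\eps,z)$. They are \textbf{smooth on the blow-up}, that is, smooth down to radius zero when $(\eps,z)$ is written in polar coordinates. As in \cite{GL}, all statements concern small $\eps$ and small heights $z$.

Geodesics $\gamma(t)=(z(t),y(t))$ have unit speed, and we call them \textbf{upward} if $\dot z>0$. We write $\varphi$ for the angle at which $\gamma$ leaves the waist $\{0\}\times Y$.

\subsubsection{Winding}
The \textbf{angular length} $\angl(\gamma)$ is the integral of $|\dot y|_h\,dt$ from the waist to a small fixed height $z_0$. Put $f(Z)=w(1,Z)$ and
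\begin{equation}\label{eq:Cphi}
\calC_\varphi=\int_0^\infty\frac{dZ}{f(Z)^k\sqrt{f(Z)^{2k}-\cos^2\varphi}} .
\end{equation}

\begin{WT}[Rough version of Theorem \ref{Thm:winding}]
If $\partial_zh$ is bounded, then $\angl(\gamma)\sim\eps^{1-k}\,\calC_\varphi\cos\varphi$ as $\eps\to0$, locally uniformly in $\varphi\in(0,\frac\pi2)$.
\end{WT}

\subsubsection{Focussing}
Let $S^+\colon Y\to\R$ be the limit of $S|_{\eps=0}$ as $z\downarrow0$. By a minimum we always mean a local minimum.

\begin{FT}[Rough version of Theorem \ref{Thm:focussing} and Corollary \ref{Cor:focussing}]
Let $\kappa=2k-2$ and let $S^+$ be a Morse function. Each minimum $\ymin$ of $S^+$ is the starting point of a distinguished geodesic $\gamma_\ymin$ of $g_0$. Suppose that geodesics $\gamma_\eps$ of $g_\eps$ leave the waist upward and that $(y_\eps(0),\eps\dot y_\eps(0))$ converges. If the limit avoids a certain closed null set in $TY$, then $\gamma_\eps$ converges to one of the $\gamma_\ymin$. At a fixed height the distance is $\er(\eps^\varrho)$, for some $\varrho>0$.
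\end{FT}

The precise versions contain Theorem 18, Theorem 38 and Corollary 39 of \cite{GL}.

\subsection{Main ideas}
The proof of the \textbf{Winding Theorem} follows the plan of \cite{GL}: the angular momentum is nearly constant, so one can compare with Clairaut's relation. The proof of the \textbf{Focussing Theorem} has three steps.
\begin{enumerate}
\item (Time) Put $r=z+\eps$ and $E=\eps/r$, and use $s=\log(r/\eps)$ as time. Then $r=\eps e^s$ and $E=e^{-s}$ along every geodesic. What remains is one equation $x'=V(x,r,E)$ on $T^*Y$, valid from the waist to a fixed height. For $r=E=0$ it describes a particle with friction in the potential $S^+/2$.
\item (Lyapunov function) For $r=0$, the energy plus a small cross term decreases strictly, up to an integrable error. So every solution with $r=0$ tends to a critical point of $S^+$.
\item (Comparison) Let $Q$ be the quadratic part of this Lyapunov function at a critical point. The difference $u$ of two nearby solutions satisfies
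\[
Q(u)'\leq-\lambda|u|^2+C\big(|r_1-r_2|^2+|E_1-E_2|^2\big).
\]
If the critical point is not a minimum, $Q$ takes negative values, and Fubini's theorem shows that almost no solution converges to it. At a minimum $Q$ is positive definite, so solutions approach each other at a power rate in $r$. This gives both the curve $\gamma_\ymin$ and the bound $\eps^\varrho$.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:setting} introduces the coordinates, and Section \ref{sec:ham} writes the geodesic equations with $z$ as parameter. The Winding Theorem is proved in Section \ref{sec:winding}. Sections \ref{sec:rescaling} and \ref{sec:focussing} prove the Focussing Theorem and do not depend on Section \ref{sec:winding}.

\subsection{Further remarks}
The proof of focussing in \cite{GL} constructs rescaled cotangent bundles over the blow-up and finds the spectrum of the rescaled flow at its critical points. It then applies the stable manifold theorem on one boundary face, imports the analysis of \cite{GG} on the other, and composes three Poincar\'e maps. Our proof uses Gronwall's inequality, Fubini's theorem and the basic existence and dependence theorems for ordinary differential equations. It uses no result of \cite{GL} or \cite{GG}.

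It also gives slightly more. The estimate is uniform in the height, all the way down to the waist. Moreover, \cite[Section 2.3]{GL} assumes that $\partial_zh$ is bounded and that a first derivative of $S$ vanishes at the corner of the blow-up, and expects both conditions to be removable. We need neither for focussing.

\subsection{Related works}
The two theorems are due to Grieser and Lye, and we know of no proof other than theirs. The rescaling of the momentum by the power $2k-1$, and the damped system to which it leads, come from Grandjean and Grieser \cite{GG} and from \cite{GL}. The energy is used as a Lyapunov function in \cite[Section 8.5]{GL}. The weighted norm in \cite[Section 8.7]{GL} is the closest precursor of our Lemma \ref{Lem:min}(ii); it is built in coordinates adapted to $\gamma_\ymin$, so that curve must be known beforehand.

The individual tools are classical. Deforming the energy of a damped system by a cross term is a device of Haraux and Jendoubi \cite{HJ}; see also \cite{BBJ}. Indefinite Lyapunov functions of two orbits are used by Lewowicz \cite{Lew}, and are a form of the cone condition of hyperbolic dynamics. Obtaining a distinguished solution from a definite one is Demidovich's method of convergent systems \cite{PPWN}. Generic convergence of a damped particle to minima of a Morse function is proved in \cite{GM}, and \cite{MB} treats saddle avoidance for non-autonomous iterations. Our contribution is the reduction after which one such inequality gives the whole theorem.

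\subsection{Notation}
Subscripts on $H$, $\calH$ and $K$ denote partial derivatives. A dot is $d/dt$ and a prime is $d/ds$. The positive constants $C$ and $\lambda$ may change from line to line. Unless stated otherwise, $|\cdot|$, $\ip{\cdot}{\cdot}$, $\sharp$ and $\flat$ refer to $h$.

\section{Fundamentals on the scaling function and the metric}\label{sec:setting}

Only the quadrant $\eps,z\geq0$ matters to us. On it we use
\[
r=z+\eps,\qquad E=\frac{\eps}{z+\eps}\in[0,1].
\]
In polar coordinates $(\eps,z)=\rho(\cos\phi,\sin\phi)$ we have $r=\rho(\cos\phi+\sin\phi)$ and $E=\cos\phi/(\cos\phi+\sin\phi)$. This is a diffeomorphism from $[0,\infty)\times[0,\frac\pi2]$ to $[0,\infty)\times[0,1]$. Hence $S,b,h$ are smooth in $(r,E,y)\in[0,r_0]\times[0,1]\times Y$ for some $r_0<1$, and $S^+=S|_{r=E=0}$. By homogeneity,
\[
w=r\,\omega(E),\qquad \omega(E)=w(E,1-E),
\]
where $\omega$ is smooth and positive and $\omega(0)=\omega(1)=1$. Completing the square in \eqref{eq:metric} gives
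\begin{equation}\label{eq:square}
g_\eps=D\,dz^2+w^{2k}\,|dy+b^\sharp dz|^2,\qquad D=1-w^\kappa S-w^{2k}|b|^2 .
\end{equation}
We take $r_0$ so small that $D\geq\frac12$.

\section{Hamiltonian formulation}\label{sec:ham}

Write the momentum of a geodesic as $g_\eps(\dot\gamma,\cdot)=\xi\,dz+\eta$ with $\eta\in T^*Y$, and call $L=|\eta|$ the \textbf{angular momentum}. By \eqref{eq:square},
\begin{equation}\label{eq:momenta}
\eta=w^{2k}(\dot y^\flat+\dot z\,b),\qquad \xi=D\dot z+\ip b\eta,\qquad D\dot z^2+w^{-2k}L^2=1 .
\end{equation}
The restriction of the momentum to a slice $\{z\}\times Y$ has $g_\eps$-norm $L/w^k$. So $L/w^k$ is the cosine of the angle between $\gamma$ and that slice.

The next lemma is the usual reduction to an energy level \cite[\S45]{Arn}.

\begin{Lem}\label{Lem:reduce}
Where $w>0$, the upward geodesics, parametrised by $z$, are exactly the solutions in $\{L<w^k\}$ of
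\begin{equation}\label{eq:H}
\frac{dy}{dz}=H_\eta,\quad \frac{d\eta}{dz}=-H_y,\qquad H=1-\ip b\eta-\sqrt{D}\,\sqrt{1-w^{-2k}L^2}.
\end{equation}
\end{Lem}

\begin{proof}
Geodesics solve Hamilton's equations for $2\calH=D^{-1}(\xi-\ip b\eta)^2+w^{-2k}L^2$. The part of $\{2\calH=1\}$ on which $\dot z=\calH_\xi$ is positive is the graph $\xi=1-H$ over $\{L<w^k\}$. Differentiating $2\calH(z,y,1-H,\eta)=1$ gives $\calH_\eta=\dot zH_\eta$ and $\calH_y=\dot zH_y$. Now divide $\dot y=\calH_\eta$ and $\dot\eta=-\calH_y$ by $\dot z$. The converse follows from uniqueness of solutions.
\end{proof}

\section{Winding}\label{sec:winding}

In this section only, we assume that $\partial_zh$ is bounded.

\begin{Lem}\label{Lem:L}
There is a constant $C_1$ such that $|L(z)-L(0)|\leq C_1zw^k$ along every upward geodesic from the waist.
\end{Lem}

\begin{proof}
We have $dL^2/dz=\partial_zL^2+\{L^2,H\}$, where $\{\cdot,\cdot\}$ is the Poisson bracket of $T^*Y$. The last square root in \eqref{eq:H} commutes with $L^2$, so
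\[
\frac{dL^2}{dz}=\partial_zL^2-\{L^2,\ip b\eta\}-\sqrt{1-w^{-2k}L^2}\,\{L^2,\sqrt D\}.
\]
The first two terms are quadratic in $\eta$ with bounded coefficients. The third is $\er(Lw^k)$, since $\partial_yD=\er(w^k)$. As $L<w^k$, we obtain $|dL/dz|\leq C_1w^k$ wherever $L>0$. Integrate, using that $w$ increases with $z$.
\end{proof}

\begin{Thm}\label{Thm:winding}
Fix a sufficiently small $z_0>0$, and then any $\varphi_0>0$. For small $\eps$, every geodesic leaving the waist upward at an angle $\varphi\in[\varphi_0,\frac\pi2]$ reaches the height $z_0$, and
\[
\angl(\gamma)=\frac{\calC_\varphi\cos\varphi+R}{\eps^{k-1}},\qquad
R=\begin{cases}\er(\eps)&\text{if }k>2,\\ \er(\eps|\log\eps|)&\text{if }k=2,\end{cases}
\]
uniformly over these geodesics.
\end{Thm}

\begin{proof}
Put $v=L/w^k$ and $v_*=L(0)/w^k=f(z/\eps)^{-k}\cos\varphi$. By Lemma \ref{Lem:L}, $|v-v_*|\leq C_1z$. Since $f(1)>1$, we can require $f(1)^{-k}+C_1z_0<1$. Then
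\[
v,\,v_*\leq\begin{cases}\cos\varphi_0+C_1\eps&\text{for }0\leq z\leq\eps,\\ f(1)^{-k}+C_1z_0&\text{for }\eps\leq z\leq z_0.\end{cases}
\]
So for small $\eps$ both stay below a fixed $q<1$, and the solution of \eqref{eq:H} continues up to $z_0$.

The function $\psi(v)=v/\sqrt{1-v^2}$ is Lipschitz on $[0,q]$, and $\sqrt D=1+\er(w^k)$. Hence \eqref{eq:H} gives
\[
\Big|\frac{dy}{dz}\Big|=\sqrt D\,w^{-k}\psi(v)+\er(1)=w^{-k}\psi(v_*)+\er(1+r^{1-k}).
\]
By the substitution $z=\eps Z$, the main term has integral $\eps^{1-k}\calC_\varphi\cos\varphi$ over $[0,\infty)$. The range $z\geq z_0$ contributes $\er(\eps^k)$ to this. The integral of the error term over $[0,z_0]$ is $\er(\eps^{2-k})$ if $k>2$ and $\er(|\log\eps|)$ if $k=2$.
\end{proof}

\begin{Rem}
The properties of $\calC_\varphi$ stated in \cite{GL} can be read off from \eqref{eq:Cphi}. It decreases in $\varphi$, and $\calC_{\pi/2}>0$. Suppose $f=1+aZ^{2\ell}+\er(Z^{2\ell+1})$ with $a>0$. As $Z\to0$, the ratio of the integrand to $(2kaZ^{2\ell}+\sin^2\varphi)^{-1/2}$ tends to $1$ uniformly in $\varphi$, while the integral away from $Z=0$ stays bounded. So as $\varphi\to0$,
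\[
\calC_\varphi\sim\int_0^1\frac{dZ}{\sqrt{2kaZ^{2\ell}+\sin^2\varphi}}\sim
\begin{cases}C\varphi^{-(\ell-1)/\ell}&\text{if }\ell>1,\\ C\log\varphi^{-1}&\text{if }\ell=1,\end{cases}
\]
where the last step is the substitution $Z=(\sin\varphi)^{1/\ell}X$.
\end{Rem}

\section{Rescaling the equations of motion}\label{sec:rescaling}

From now on $\kappa=2k-2$ and $c=2k-1$. Put
\[
p=\frac{\eta}{r^{c}},\qquad x=(y,p)\in T^*Y,\qquad {}'=r\frac d{dz}.
\]
The rescaled momentum of \cite{GL} is $\theta=\eta/w^c=\omega(E)^{-c}p$. It equals $p$ on the waist and for $\eps=0$.

\begin{Lem}\label{Lem:system}
In these variables \eqref{eq:H} reads
\begin{equation}\label{eq:system}
y'=K_p,\qquad p'=-K_y-cp,\qquad r'=r,\qquad E'=-E .
\end{equation}
Here $K(x,r,E)$ is smooth on a relatively open subset of $T^*Y\times[0,r_0]\times[0,1]$ containing $\{r=0\}$, and
\begin{equation}\label{eq:K0}
K|_{r=0}=\tfrac12\big(\omega^{-2k}|p|^2+\omega^{2k-2}S\big).
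\end{equation}
\end{Lem}

\begin{proof}
The chain rule gives \eqref{eq:system} with $K=r^{1-c}H(z,y,r^cp)$. We have
\[
D(1-w^{-2k}L^2)=1-r^{2k-2}P,\qquad P=D\omega^{-2k}|p|^2+\omega^{2k-2}S+r^2\omega^{2k}|b|^2,
\]
and therefore
\[
K=\frac{P}{1+\sqrt{1-r^{2k-2}P}}-r\ip bp .
\]
This is smooth on $\{r^{2k-2}P<1\}$ and equals $P/2$ at $r=0$.
\end{proof}

We abbreviate the first two equations of \eqref{eq:system} as $x'=V(x,r,E)$. A solution with $r>0$ is an upward geodesic of $g_\eps$, where $\eps=rE$. Let
\[
x(s;\eps,x_0)\quad\text{be the solution with}\quad r=\eps e^s,\quad E=e^{-s},\quad x(0)=x_0 .
\]
For $\eps>0$ this is the geodesic leaving the waist with $(y,\theta)=x_0$. It also makes sense for $\eps=0$, when it lies in the \textbf{front face} $r=0$. On bounded intervals of $s$ it depends smoothly on $(\eps,x_0)$, down to $\eps=0$.

\section{Almost vertical dynamics: Focussing}\label{sec:focussing}

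Throughout this section $S^+$ is a Morse function.

\subsection{Global dynamics on the front face}
Let $\|\cdot\|$ be the norm and $N$ the gradient of $S^+$ for the metric $h^+=h|_{r=E=0}$. For $\delta>0$ define
\[
G(x,E)=K(x,0,E)+\delta\,p(N),\qquad \Gamma(x)=\|p\|^2+\|dS^+(y)\|^2 .
\]
The zeros of $\Gamma$ are the finitely many points $(y_c,0)$ with $y_c$ critical for $S^+$.

\begin{Lem}\label{Lem:G}
For each sufficiently small $\delta$ there are $\lambda,C>0$ such that all solutions of \eqref{eq:system} with $r=0$ satisfy
\begin{equation}\label{eq:G}
G'\leq-\lambda\Gamma+CE(1+\|p\|^2).
\end{equation}
Each solution $x(s;0,x_0)$ exists for all $s\geq0$ and converges to a zero of $\Gamma$.
\end{Lem}

\begin{proof}
By \eqref{eq:system} and \eqref{eq:K0},
\[
K'=-c\,p\cdot K_p-EK_E\leq-\lambda\|p\|^2+CE(1+\|p\|^2).
\]
In the charts of a finite atlas of $Y$, \eqref{eq:K0} gives $K_p=\er(\|p\|)$ and $K_y=\frac12dS^++\er(E+\|p\|^2)$. Hence
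\[
p(N)'=-\tfrac12\|dS^+\|^2-c\,p(N)+\er(E+\|p\|^2)\leq-\tfrac14\|dS^+\|^2+C(E+\|p\|^2).
\]
Adding a small multiple of this to the first inequality proves \eqref{eq:G}.

For large $C_0$ the function $G+C_0$ is comparable to $1+\|p\|^2$. Along $x(s;0,x_0)$ we thus have $(G+C_0)'\leq Ce^{-s}(G+C_0)$. So $p$ is bounded and the solution exists for all $s\geq0$. Integrating \eqref{eq:G} now gives $\int_0^\infty\Gamma\,ds<\infty$. Since $\Gamma'$ is bounded, $\Gamma\to0$. A continuous curve in a compact set along which $\Gamma\to0$ approaches the finite set $\{\Gamma=0\}$, and so converges to one of its points.
\end{proof}

\subsection{Dynamics near the critical points}
Let $y_c$ be a critical point of $S^+$. Choose coordinates centred at $y_c$ and orthonormal there for $h^+$, and let $\Sigma$ be the Hessian of $S^+$ at $y_c$. In this subsection $x=(y,p)\in\R^{2n-2}$, and norms and scalar products are Euclidean. We have $V(0,0,0)=0$ and
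\[
G(x,0)=G(0,0)+Q(x)+\er(|x|^3),\qquad Q(y,p)=\tfrac12|p|^2+\tfrac14\ip{\Sigma y}y+\delta\ip{\Sigma y}p .
\]
Fix $\delta$ so small that Lemma \ref{Lem:G} holds and $Q$ is positive definite at every minimum. At every other critical point, $Q(y,0)<0$ for some $y$.

\begin{Lem}\label{Lem:compare}
There are a closed ball $B$ around $0$, containing no other zero of $\Gamma$, and $\mu,\lambda,C>0$ with the following property. The field $V$ is defined on $B\times[0,\mu]^2$, and for any two solutions $(x_i,r_i,E_i)$ of \eqref{eq:system} in this set, $u=x_1-x_2$ satisfies
\begin{equation}\label{eq:compare}
Q(u)'\leq-\lambda|u|^2+C\big(|r_1-r_2|^2+|E_1-E_2|^2\big).
\end{equation}
\end{Lem}

\begin{proof}
Let $A=\partial_xV(0,0,0)$. For $E=0$, inequality \eqref{eq:G} holds at every point $x$. Comparing its terms of second order at $x=0$, and using that $\Sigma$ is invertible, we get
\[
dQ_u(Au)\leq-\lambda\big(|p|^2+|\Sigma y|^2\big)\leq-\lambda_1|u|^2\qquad\text{for all }u=(y,p),
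\]
with some $\lambda_1>0$. By the mean value inequality,
\[
|u'-Au|\leq\alpha|u|+C\big(|r_1-r_2|+|E_1-E_2|\big),
\]
where $\alpha$ is the maximum of $|\partial_xV-A|$ on $B\times[0,\mu]^2$. Thus
\[
Q(u)'\leq-(\lambda_1-C\alpha)|u|^2+C|u|\big(|r_1-r_2|+|E_1-E_2|\big).
\]
Shrink $B$ and $\mu$ until $C\alpha\leq\lambda_1/2$, and apply Young's inequality to the last term.
\end{proof}

The rest of the proof consists in applying \eqref{eq:compare} to suitable pairs of solutions.

\begin{Lem}\label{Lem:saddle}
If $y_c$ is not a minimum, then the points $x_0$ with $x(s;0,x_0)\to(y_c,0)$ form a null set.
\end{Lem}

\begin{proof}
For integers $j$ with $e^{-j}\leq\mu$, let $W_j$ be the closed set of all $x_0$ such that $x(s;0,x_0)\in B$ for every $s\geq j$. It suffices to show that each $W_j$ is null.

Take two solutions starting in $W_j$. They have the same $r$ and $E$, so $Q(u)$ is non-increasing for $s\geq j$ by \eqref{eq:compare}. Both converge to $0$ by Lemma \ref{Lem:G}. Hence $Q(u(j))\geq0$.

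Choose a vector $u_0$ with $Q(u_0)<0$. We have shown that the image of $W_j$ under the map $x_0\mapsto x(j;0,x_0)$ meets each line parallel to $u_0$ at most once. This image is $\sigma$-compact, so it is null by Fubini's theorem. The map is a diffeomorphism onto an open set, so $W_j$ is null too.
\end{proof}

Solutions with $r>0$ may be regarded as functions of $r$, and then ${}'=r\,d/dr$.

\begin{Lem}\label{Lem:min}
Let $y_c$ be a minimum. There are a compact neighbourhood $\Omega\subset B$ of $0$ and $\varrho\in(0,1)$ such that the following hold for sufficiently small $\mu$.
\begin{enumerate}
\item[(i)] A solution with $x\in\Omega$ and $E\leq\mu$ at some time stays in $\Omega$ as long as $r\leq\mu$.
\item[(ii)] Let $0<\sigma\leq\mu$. If two solutions have $x_i\in\Omega$ and $E_i\leq\mu$ at $r=\sigma$, then
\[
|x_1(r)-x_2(r)|\leq C(\sigma/r)^\varrho\qquad\text{for }\sigma\leq r\leq\mu,
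\]
with $C$ independent of $\sigma$ and of the solutions.
\item[(iii)] There is exactly one solution $x_*(r)$, $0<r\leq\mu$, with $E=0$ and $x_*(r)\to0$ as $r\to0$. It lies in $\Omega$, and $dx_*/dr$ is bounded.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $\Omega=\{Q\leq a\}$, with $a>0$ so small that $\Omega$ lies in the interior of $B$. Comparison with the constant solution $(0,0,0)$ gives
\begin{equation}\label{eq:trap}
Q(x)'\leq-\lambda|x|^2+C(r^2+E^2).
\end{equation}
For small $\mu$ the right side is negative on $\partial\Omega\times[0,\mu]^2$.

(ii) Choose $\varrho\in(0,1)$ with $2\varrho Q(u)\leq\lambda|u|^2$ for all $u$. Both solutions stay in $\Omega$, and $E_i\leq\sigma/r$. So \eqref{eq:compare}, with $r_1=r_2=r$, gives
\[
\big(r^{2\varrho}Q(u)\big)'\leq C\sigma^2r^{2\varrho-2}.
\]
Integrating against $dr/r$ from $\sigma$ onwards yields $r^{2\varrho}Q(u)\leq C\sigma^{2\varrho}$.

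(iii) For large $j$ let $x_j$ be the solution with $E=0$ and $x_j=0$ at $r=1/j$. By (i) it stays in $\Omega$ up to $r=\mu$. By (ii), $|x_i(r)-x_j(r)|\leq C(jr)^{-\varrho}$ for $i\geq j$ and $r\geq1/j$. So the $x_j$ converge locally uniformly on $(0,\mu]$ to a solution $x_*$ in $\Omega$. Integrating \eqref{eq:trap} gives $Q(x_j(r))\leq Cr^2$. Hence $|x_*|\leq Cr$, and then $|r\,dx_*/dr|=|V(x_*,r,0)|\leq Cr$. Uniqueness follows by letting $\sigma\to0$ in (ii).
\end{proof}

We fix $\mu$ and $\varrho$ that work for all minima at once, and put $z_0=\mu/2$. For a minimum $\ymin$, let $\gamma_\ymin$ be the geodesic of $g_0$ given by $x_*$. It is the unique upward geodesic with $(y,\theta)\to(\ymin,0)$ as $z\to0$, so it is the curve of that name in \cite{GL}. By \eqref{eq:momenta}, $dt/dz\to1$ as $z\to0$, and we normalise $t$ by $\gamma_\ymin(0)=(0,\ymin)$.

\subsection{The Focussing Theorem}
For an upward geodesic $\gamma$ let $\gamma^z\in T^*Y$ be the value of $(y,\theta)$ at height $z$. Let $d$ be any Riemannian distance on $T^*Y$, and define
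\[
\calU_\ymin=\{x_0\in T^*Y:\ x(s;0,x_0)\to(\ymin,0)\text{ as }s\to\infty\}.
\]

\begin{Thm}\label{Thm:focussing}
Let $\kappa=2k-2$ and let $S^+$ be a Morse function. The sets $\calU_\ymin$ are open, and the following hold.
\begin{enumerate}
\item[(a)] Let $\calK\subset[0,1)\times T^*Y$ be compact with $\calK\cap\{\eps=0\}\subset\{0\}\times\calU_\ymin$. There are $C,\eps_0>0$ such that, for all $(\eps,x_0)\in\calK$ with $0<\eps\leq\eps_0$, the geodesic $\gamma$ of $g_\eps$ leaving the waist upward with $(y,\theta)=x_0$ remains upward until the height $z_0$, and
\[
d(\gamma^z,\gamma_\ymin^z)\leq C\Big(\frac\eps{z+\eps}\Big)^\varrho\qquad\text{for }0<z\leq z_0 .
\]
\item[(b)] The complement of $\bigcup_\ymin\calU_\ymin$ has measure zero. In particular, this union is dense.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (b) follows from Lemmas \ref{Lem:G} and \ref{Lem:saddle}.

Let $\bar x\in\calU_\ymin$. Choose $s_0$ such that $e^{-s_0}\leq\mu$ and $x(s_0;0,\bar x)$ is an interior point of $\Omega$. By continuous dependence, $(0,\bar x)$ has a compact neighbourhood $\mathcal N$ in $[0,\mu e^{-s_0}/2]\times T^*Y$ such that, for all $(\eps,x_0)\in\mathcal N$, the solution exists on $[0,s_0]$ and $x(s_0;\eps,x_0)\in\Omega$.

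If $\eps=0$, this solution stays in $\Omega$ by Lemma \ref{Lem:min}(i), and so converges to $(\ymin,0)$ by Lemma \ref{Lem:G}. Thus $\calU_\ymin$ is open.

If $\eps>0$, the solution stays in $\Omega$ until $r=\mu$, hence at least until $z=z_0$. Compare it with $x_*$ by Lemma \ref{Lem:min}(ii), taking $\sigma=\eps e^{s_0}$. This gives
\[
d(x(r),x_*(r))\leq C(\eps/r)^\varrho=CE^\varrho
\]
for $\sigma\leq r\leq\mu$. For $\eps\leq r\leq\sigma$ the same bound holds with a larger $C$, because there $E\geq e^{-s_0}$ and both curves lie in a fixed compact set. Finally, $\theta=p+\er(E)$, and $d(x_*(z+\eps),x_*(z))\leq C\eps\leq CE$ by Lemma \ref{Lem:min}(iii). This proves the estimate in (a) on $\mathcal N$. For small $\eps_0$, finitely many such neighbourhoods cover $\calK\cap\{\eps\leq\eps_0\}$.
\end{proof}

Taking $z=z_1$ gives the bound $C\eps^\varrho$ of \cite[Theorem 38]{GL}, locally uniformly in $z_1\in(0,z_0]$. The distance used there also involves $\eps$ and $\xi$. This adds only $\er(\eps^\varrho)$, since $\xi=1-H$ is a smooth function of $(\eps,y,\theta)$ at height $z_1$. For $\eps\geq\eps_0$ that bound is automatic whenever $\gamma$ reaches $z_1$, because the unit covectors at that height form a bounded set.

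\begin{Cor}\label{Cor:focussing}
Let $\gamma_\eps$ be geodesics of $g_\eps$ leaving the waist upward at $t=0$, and suppose that $(y_\eps(0),\theta_\eps(0))$ converges to a point of $\calU_\ymin$. Then
\[
d(\gamma_\eps^{z_1},\gamma_\ymin^{z_1})=\er(\eps^\varrho)\qquad\text{for each }z_1\in(0,z_0],
\]
and $\gamma_\eps(t)\to\gamma_\ymin(t)$ for each $t>0$ up to which $\gamma_\ymin$ runs in $\{z>0\}$.
\end{Cor}

By \eqref{eq:momenta} we have $\theta_\eps(0)^\sharp=\eps\dot y_\eps(0)+\er(\eps)$, so this is the statement made in the introduction.

\begin{proof}
For small $\eps$ the initial data lie in one neighbourhood $\mathcal N$ of the preceding proof. This gives the first claim, and shows that up to height $z_0$ the solutions stay in a compact subset of the domain of $V$. So $dt/dz=D(1-r^{2k-2}P)^{-1/2}$ is uniformly bounded, and it converges at each height $z>0$. Hence the times at which the $\gamma_\eps$ reach $z_0$ converge to the corresponding time for $\gamma_\ymin$, and so do their positions and velocities there. In $\{z>0\}$ the metric is smooth in $\eps\geq0$. Continuous dependence, forwards and backwards from that time, gives the second claim.
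\end{proof}

\begin{Rem}
After their theorem, Grieser and Lye observe that the exceptional set in (b) is a finite union of submanifolds whose codimensions are the positive Morse indices of $S^+$. This supplement, which is not used above, does call for the stable manifold theorem \cite[Section 9.2]{Tes}. That theorem says that near a hyperbolic zero of a smooth vector field, the points whose forward orbits stay nearby form a submanifold, whose codimension is the number of eigenvalues with positive real part.

Apply it at $(y_c,0,0)$ to the field $(V(x,0,E),-E)$, extended smoothly to $E<0$. The eigenvalues are $-1$ and the roots of $\nu^2+c\nu+a_j/2$, where the $a_j$ are the eigenvalues of $\Sigma$. So the codimension is the Morse index of $y_c$. The submanifold is transverse to the levels $E=e^{-s_0}$, because $E'\neq0$ there.

Now let $W$ be the set in Lemma \ref{Lem:saddle} and let $\bar x\in W$. For solutions starting near $\bar x$, \eqref{eq:G} gives $(G+C'E)'\leq-\lambda\Gamma$ with a common constant $C'$. Crossing a small shell around $(y_c,0)$ therefore lowers $G+C'E$ by a definite amount. So the solutions starting in $W$ close enough to $\bar x$ stay inside this shell from a common time $s_0$ on. Near $\bar x$, the set $W$ is thus the preimage of the level $E=e^{-s_0}$ of the local stable manifold under the flow, and so a submanifold of the stated codimension.
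\end{Rem}

\end{document}
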